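\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathcal{N}_{\mathcal{C}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sstar}{star}

\title{A short proof that graph products preserve conjugacy separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ferov's theorem that, for an extension closed variety $\C$ of finite groups, both $\C$-conjugacy separability and $\C$-hereditary conjugacy separability pass from the vertex groups to an arbitrary graph product. One induction gives both statements, for finite and infinite graphs alike. Its tools are the retractions onto full subgroups and a cocycle with values in the completion of a free product. The only facts used without proof are the basic properties of pro-$\C$ completions.
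\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\C$ is an \emph{extension closed variety of finite groups}: a non-empty class of finite groups closed under isomorphisms, subgroups, finite direct products, quotients and extensions. For a group $G$, let $\NC(G)$ be the set of normal subgroups $N$ with $G/N\in\C$. These subgroups form a base at the identity for the \emph{pro-$\C$ topology} on $G$, whose open and closed sets are called \emph{$\C$-open} and \emph{$\C$-closed}.

The group $G$ is \emph{residually-$\C$} if $\{1\}$ is $\C$-closed, and \emph{$\C$-conjugacy separable} ($\C$-CS) if every conjugacy class is $\C$-closed. The latter means that non-conjugate elements stay non-conjugate in some quotient belonging to $\C$. If every $\C$-open subgroup of $G$, including $G$ itself, is $\C$-CS, then $G$ is \emph{$\C$-hereditarily conjugacy separable} ($\C$-HCS). The prefix is dropped when $\C$ consists of all finite groups.

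\subsection{Motivation}
Conjugacy separability solves the conjugacy problem in a finitely presented group (Mostowski \cite{mostowski}). It can be lost on passing to a subgroup of finite index (Chagas and Zalesskii \cite{chagas}, Martino and Minasyan \cite{martino}), so the hereditary version is strictly stronger.

Stebe \cite{stebe} and Remeslennikov \cite{remeslennikov} showed that free products preserve conjugacy separability. Minasyan \cite{raags} proved that finitely generated right angled Artin groups are HCS, and Toinet \cite{toinet} obtained the analogue for finite $p$-groups. Finitely generated right angled Coxeter groups are CS by work of Caprace and Minasyan \cite{racgs}. Ferov \cite{ferov} extended all of this to graph products. We know of no other proof of his theorems, and the recent list of inheritance properties in \cite[Theorem 1.4]{hwy} refers to his paper for them.

The proof in \cite{ferov} is long. For finite graphs it follows \cite{raags}: the group is split as an amalgam, and separability of conjugacy classes is proved together with a centraliser condition, which requires control of intersections of many cosets in finite quotients. This part relies on the theory of parabolic subgroups \cite{am} and on the theorem of Ribes and Zalesskii that finitely generated free-by-$\C$ groups are $\C$-CS \cite{normalizers}. The non-hereditary statement then needs a conjugacy criterion for graph products, and infinite graphs need a further construction. Our aim is to give a proof that uses none of these ingredients.

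\subsection{Statement of the results}
Let $\Gamma$ be a simplicial graph whose vertex set $V\Gamma$ has any cardinality, and let $\mathcal G=\{G_v\mid v\in V\Gamma\}$ be a family of groups. The \emph{graph product} $\Gamma\mathcal G$ is obtained from the free product of the \emph{vertex groups} $G_v$ by making $G_u$ and $G_v$ commute elementwise whenever $u$ and $v$ are adjacent. The following are Theorems 1.1 and 1.2 of \cite{ferov}.

\begin{thrm}\label{cs}
Every graph product of $\C$-CS groups is $\C$-CS.
\end{thrm}

\begin{thrm}\label{hcs}
Every graph product of $\C$-HCS groups is $\C$-HCS.
\end{thrm}

We deduce both from one statement. For a subgroup $N$ and an element $g$, call $g^N=\{ngn^{-1}\mid n\in N\}$ the \emph{$N$-class} of $g$.

\begin{thrm}\label{main}
Let $G=\Gamma\mathcal G$ and $N\in\NC(G)$. Suppose that, for every vertex $v$, all $(N\cap G_v)$-classes of $G_v$ are $\C$-closed in $G_v$. Then all $N$-classes of $G$ are $\C$-closed in $G$.
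\end{thrm}

The idea is to simplify the conjugator rather than the group. Suppose that an element $\gamma$ of the pro-$\C$ completion conjugates $g\in G$ to $h\in G$. A cocycle shows that, up to harmless factors, $\gamma$ lies in the closure of the star subgroup of a vertex occurring in $g$. Retractions allow us to impose this for one vertex after another. At the end $\gamma$ and $g$ lie in a direct product, where the hypothesis on the vertex groups applies.

Several ideas come from earlier work. The use of retractions, and of conjugation by an arbitrary full subgroup in the inductive statement, goes back to \cite{raags}. Our cocycle is a non-commutative version, over a finite coset space, of the one that Antol\'in and Dreesen \cite[Section 3]{ad} built on the cosets of star subgroups to study the Haagerup property; it can also be viewed as a Fox derivative \cite{fox}. Proposition \ref{key}(b) is an elementary substitute for the comparison of axes in a profinite tree, a method of Ribes, Segal and Zalesskii (see \cite{rsz,normalizers}, and \cite{cpz} for pro-$\C$ trees in the right angled setting).

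\section{Pro-$\C$ topologies on groups}

\subsection{Basic properties}
We recall the standard facts about completions; see \cite[Chapter 3]{profinite}. The set $\NC(G)$ is closed under finite intersections, and homomorphisms are continuous for the pro-$\C$ topologies. The \emph{pro-$\C$ completion}
\[
\wh G=\varprojlim_{N\in\NC(G)}G/N
\]
is a compact Hausdorff group in which the image of $G$ is dense. We use the same symbol for an element of $G$ and its image, and write $\ol X$ for the closure in $\wh G$ of the image of $X\subseteq G$. The group $G$ is residually-$\C$ exactly when $G\to\wh G$ is injective, and then its pro-$\C$ topology is the subspace topology.

For $M\in\NC(G)$ the kernel of $\wh G\to G/M$ is $\ol M$, and these kernels form a base at the identity. We say that something holds \emph{for small $M$} if it holds for all $M\in\NC(G)$ contained in some fixed member of $\NC(G)$. Thus if $K\subseteq\wh G$ is closed and $\gamma\notin K$, then $\gamma\notin K\ol M$ for small $M$.

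A homomorphism from $G$ to a pro-$\C$ group, that is, to an inverse limit of groups in $\C$, extends uniquely to a continuous homomorphism on $\wh G$. Hence completion is functorial. In particular, if $R$ is a retract of $G$, then $\wh R\to\wh G$ has a left inverse and identifies $\wh R$ with $\ol R$.

\subsection{Closed $N$-classes}
The next two lemmas are a form of the centraliser criterion for hereditary conjugacy separability; compare \cite{chagas}, \cite[Section 3]{raags} and \cite[Section 4]{ferov}. We include their proofs.

\begin{lemma}\label{classes}
A group $G$ is $\C$-HCS if and only if $g^N$ is $\C$-closed in $G$ for all $g\in G$ and $N\in\NC(G)$.
\end{lemma}

\begin{proof}
Let $N\in\NC(G)$ and $N\leq H\leq G$; the subgroups $H$ arising in this way are exactly the $\C$-open ones. If $K\in\NC(H)$, then $K\cap N$ has finitely many $G$-conjugates, all in $\NC(N)$. Their intersection belongs to $\NC(G)$, because $\C$ is closed under extensions. So the pro-$\C$ topology of $H$ is the subspace topology. As $H$ is also closed in $G$, a subset of $H$ is $\C$-closed in $H$ if and only if it is $\C$-closed in $G$.

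If $G$ is $\C$-HCS, take $H=N\langle g\rangle$; then $g^N=g^H$ is closed. Conversely, each conjugacy class of any $H$ as above is a finite union of $N$-classes, so it is closed if they are.
\end{proof}

\begin{lemma}\label{approx}
Let $G$ be residually-$\C$ and let $N\in\NC(G)$. The following are equivalent:
\begin{enumerate}
\item[(i)] all $N$-classes of $G$ are $\C$-closed;
\item[(ii)] whenever $g,h\in G$ and $\gamma\in\wh G$ satisfy $\gamma g\gamma^{-1}=h$, there is $x\in G\cap\gamma\ol N$ with $xgx^{-1}=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, the closure of $g^N$ in $\wh G$ is $g^{\ol N}$. So (i) says that $G\cap g^{\ol N}=g^N$ for all $g\in G$. This follows from (ii), since $G\cap\ol N=N$. Conversely, assume (i) and choose $t\in G\cap\gamma\ol N$. Then $t^{-1}ht\in G\cap g^{\ol N}$, so $t^{-1}ht=ngn^{-1}$ for some $n\in N$. Take $x=tn$.
\end{proof}

\section{Graph products of groups}\label{gp}

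In this section and the next, $G=\Gamma\mathcal G$ is a graph product of residually-$\C$ groups.

\subsection{Full subgroups and reduced words}
Let $\sstar(v)$ consist of the vertex $v$ and its neighbours. For $S\subseteq V\Gamma$, the \emph{full subgroup} $G_S$ is generated by the $G_v$ with $v\in S$. Killing the other vertex groups defines a retraction $\rho_S\colon G\to G_S$, and $\rho_S(G_T)=G_{S\cap T}$ for all $T\subseteq V\Gamma$. Its continuous extension to $\wh G$, also denoted $\rho_S$, fixes $\ol{G_S}$ pointwise and maps $\ol{G_T}$ into $\ol{G_{S\cap T}}$.

A \emph{$v$-syllable} is an element of $G_v$, labelled by $v$. A \emph{word over $A\subseteq V\Gamma$} is a finite sequence of syllables with labels in $A$; it represents their product. A word is \emph{reduced} if no syllable is trivial and, for every $v$, any two $v$-syllables are separated by a $u$-syllable with $u\notin\sstar(v)$. It is \emph{cyclically reduced} if all its cyclic permutations are reduced. A block of consecutive syllables in a reduced word is again reduced.

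A word that is not reduced can be shortened, either by deleting a trivial syllable or by commuting two $v$-syllables next to each other and multiplying them. Taking shortest words, we see that each element of $G_A$ is represented by a reduced word over $A$, and is conjugate in $G_A$ to an element represented by a cyclically reduced word over $A$. We shall not need the normal form theorem.

\subsection{A cocycle}\label{cocycle}
Fix a vertex $v$ and a subgroup $M\in\NC(G)$, and put
\[
P=G_{\sstar(v)},\qquad Y=G/PM,\qquad o=PM\in Y.
\]
The group $\wh G$ acts on the finite set $Y$ through $G/M$, and the stabiliser of $o$ is $\ol P\,\ol M$.

Let $F$ be the free product of copies of $G_v$ indexed by $Y$, and let $[c]_y$ denote the copy of $c\in G_v$ in the factor indexed by $y$. Since $G_v$ is residually-$\C$ and each factor is a retract of $F$, we have $[c]_y\neq1$ in $\wh F$ whenever $c\neq1$. For $Z\subseteq Y$, let $\pi_Z$ be the continuous endomorphism of $\wh F$ that fixes the factors indexed by $Z$ and kills the others.

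The group $G/M$, and through it $\wh G$, acts on $F$ and on $\wh F$ by ${}^{\alpha}[c]_y=[c]_{\alpha y}$. As $G/M$ is finite, every member of $\NC(F)$ contains an invariant member $K$. Hence $\wh F\rtimes G/M$ is the inverse limit of the groups $(F/K)\rtimes G/M$, which lie in $\C$. Define a homomorphism $G\to\wh F\rtimes G/M$ by
\[
c\mapsto([c]_o,\,cM)\quad(c\in G_v),\qquad\qquad a\mapsto(1,\,aM)\quad(a\in G_u,\ u\neq v).
\]
The relations of $G$ are respected because $G_v$ and all the adjacent vertex groups fix $o$. The homomorphism extends to $\wh G$, and its first coordinate is a continuous map $\delta\colon\wh G\to\wh F$ satisfying
\begin{equation}\label{rule}
\delta(\alpha\beta)=\delta(\alpha)\cdot{}^{\alpha}\delta(\beta)\qquad(\alpha,\beta\in\wh G).
\end{equation}

Let $W$ be a word representing $g\in G$, with $v$-syllables $c_1,\dots,c_k$ in this order. Let $a_i$ be the product of all the syllables of $W$ that precede $c_i$. We call $a_1,\dots,a_k$ the \emph{$v$-prefixes} of $W$; they do not depend on $M$. By \eqref{rule},
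\begin{equation}\label{formula}
\delta(g)=[c_1]_{a_1o}\,[c_2]_{a_2o}\cdots[c_k]_{a_ko}.
\end{equation}
In particular $\delta$ is trivial on $G_{V\Gamma\setminus\{v\}}$, and so on its closure.

\subsection{Reduced words survive in the completion}

\begin{lemma}\label{survive}
Let $W$ be a reduced word representing $g$, and let $v$ be a vertex. Suppose that $W$ has $k\geq1$ $v$-syllables, with $v$-prefixes $a_1,\dots,a_k$. Then
\begin{enumerate}
\item[(i)] the points $a_1o,\dots,a_ko$ are distinct for small $M$;
\item[(ii)] $g\notin\ol{G_{V\Gamma\setminus\{v\}}}$.
\end{enumerate}
In particular, non-empty reduced words are non-trivial in $\wh G$, and $G$ is residually-$\C$.
\end{lemma}

\begin{proof}
We use induction on the length of $W$, for all $v$ at once. For $i<j$, the element $a_i^{-1}a_j$ is represented by the block of $W$ that starts at $c_i$ and ends just before $c_j$. This block is reduced, is shorter than $W$, and contains a $u$-syllable with $u\notin\sstar(v)$. By induction $a_i^{-1}a_j$ lies outside $\ol{G_{V\Gamma\setminus\{u\}}}$, which contains $\ol P$. So $a_i^{-1}a_j\notin\ol P\,\ol M$ for small $M$, which proves (i).

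For such $M$, formula \eqref{formula} gives $\pi_{\{a_1o\}}(\delta(g))=[c_1]_{a_1o}\neq1$. Thus $\delta(g)\neq1$, and (ii) follows.
\end{proof}

That $G$ is residually-$\C$ is well known \cite{gruenberg,green,ferov}. Note that the lemma also applies to $F$, which is a graph product of residually-$\C$ groups over a graph with no edges.

\section{Conjugators in the completion}

Informally, the next proposition says that a conjugator in $\wh G$ has to match some $v$-syllable of $g$ with a $v$-syllable of its conjugate.

\begin{prop}\label{key}
Let $g,h\in G$ and $\gamma\in\wh G$ satisfy $\gamma g\gamma^{-1}=h$. Let $W$ be a reduced word over $A\subseteq V\Gamma$ that represents $g$ and contains a $v$-syllable, and put $P=G_{\sstar(v)}$.
\begin{enumerate}
\item[(a)] If $\gamma\in\ol{G_{V\Gamma\setminus\{v\}}}$, then $\gamma\in G\,\ol P\,G_A$.
\item[(b)] If $W$ is cyclically reduced, then $\gamma\in G\,\ol P\,G_A\,\ol{\langle g\rangle}$.
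\end{enumerate}
\end{prop}

\begin{proof}
Let $c_1,\dots,c_k$ be the $v$-syllables of $W$, and $a_1,\dots,a_k\in G_A$ its $v$-prefixes. Fix any word for $h$, with $v$-prefixes $b_1,\dots,b_l$. It suffices to show that for small $M$ there are $i,j$ and $n\in\mathbb Z$, possibly depending on $M$, such that
\begin{equation}\label{match}
\gamma g^na_io=b_jo,\qquad\text{with $n=0$ in case (a)}.
\end{equation}
Indeed, put $D=\{1\}$ in case (a) and $D=\ol{\langle g\rangle}$ in case (b). The set $K=\bigcup_{i,j}b_j\ol Pa_i^{-1}D$ is compact, and \eqref{match} gives $\gamma\in K\ol M$ for small $M$. Hence $\gamma\in K$, as required.

For every $m\geq1$, applying \eqref{rule} to $\gamma g^m=h^m\gamma$ gives
\begin{equation}\label{conj}
\delta(\gamma)\cdot{}^{\gamma}\delta(g^m)=\delta(h^m)\cdot{}^{h^m}\delta(\gamma).
\end{equation}

\smallskip
(a) Here $\delta(\gamma)=1$, so $\delta(h)={}^{\gamma}\delta(g)$. Put $y=\gamma a_1o$. For small $M$, Lemma \ref{survive}(i) and \eqref{formula} give $\pi_{\{y\}}(\delta(h))=[c_1]_y\neq1$. By \eqref{formula} applied to $h$, the point $y$ is one of the $b_jo$.

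\smallskip
(b) Let $Z=\{g^na_io\mid n\in\mathbb Z,\ 1\leq i\leq k\}$, and let $m$ be the order of the permutation that $g$ induces on $Z$. Formula \eqref{formula}, applied to $W$ repeated $m$ times, writes $\delta(g^m)$ as a product of non-trivial elements of the factors of $F$ indexed by
\[
a_1o,\dots,a_ko,\quad ga_1o,\dots,ga_ko,\quad\dots,\quad g^{m-1}a_1o,\dots,g^{m-1}a_ko.
\]
For small $M$, consecutive points of this list are distinct. If $k=1$, this holds because $m$ is the size of the $\langle g\rangle$-orbit of $a_1o$. If $k\geq2$, Lemma \ref{survive}(i) gives $a_io\neq a_{i+1}o$. It also gives $a_ko\neq ga_1o$, because the cyclic permutation of $W$ starting at $c_k$ is reduced and its first two $v$-prefixes are $1$ and $a_k^{-1}ga_1$. So we have a non-empty reduced word in $F$, and Lemma \ref{survive}, applied to $F$, shows that $\delta(g^m)\neq1$ in $\wh F$.

Let $\pi=\pi_{\gamma Z}$. The set $\gamma Z$ is invariant under $h=\gamma g\gamma^{-1}$ and is fixed pointwise by $h^m$, so $\pi({}^{h^m}f)=\pi(f)$ for all $f\in\wh F$. Moreover, $\pi$ fixes ${}^{\gamma}\delta(g^m)$. Applying $\pi$ to \eqref{conj}, we find that $\pi(\delta(h^m))$ is conjugate to ${}^{\gamma}\delta(g^m)$, and hence is non-trivial. By \eqref{formula} applied to $h^m$, some point $h^rb_jo$ lies in $\gamma Z$. Since $\gamma Z$ is $h$-invariant, $b_jo\in\gamma Z$. This is \eqref{match}.
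\end{proof}

\section{Graph products of $\C$-CS and $\C$-HCS groups}

\subsection{Proof of Theorem \ref{main}}
Let $G$ and $N$ be as in Theorem \ref{main}. In each $G_v$ the class of the identity is $\C$-closed, so the vertex groups are residually-$\C$. By Lemma \ref{survive}, so is $G$. Every element of $G$ lies in $G_A$ for some finite $A$. Therefore, by Lemma \ref{approx}, the theorem follows from the case $S=V\Gamma$ of the next statement.

\begin{prop}\label{induction}
Let $A,S\subseteq V\Gamma$ with $A$ finite. If $g\in G_A$, $h\in G$ and $\gamma\in\ol{G_S}$ satisfy $\gamma g\gamma^{-1}=h$, then there is $x\in G_S\cap\gamma\ol N$ with $xgx^{-1}=h$.
\end{prop}

\begin{proof}
Call such an $x$ a \emph{solution} for $(g,h,\gamma)$. We fix $A$ and use induction on the size of the finite set
\[
B(S)=\{v\in A\mid S\not\subseteq\sstar(v)\}.
\]
The induction hypothesis is used only in Step 1, which is vacuous when $B(S)$ is empty.

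\medskip
\noindent\emph{Step 1: there is a solution if $\gamma\in G\,\ol{G_{\sstar(v)}}\,G_A$ for some $v\in B(S)$.}
Put $S'=S\cap\sstar(v)$, so that $B(S')\subseteq B(S)\setminus\{v\}$. Applying $\rho_S$, which fixes $\gamma$, we obtain
\[
\gamma=b\gamma'a\qquad\text{with}\quad b\in G_S,\quad\gamma'\in\ol{G_{S'}},\quad a\in G_{S\cap A}.
\]
Now $\gamma'$ conjugates $aga^{-1}\in G_A$ to $b^{-1}hb\in G$. By induction, some $x'\in G_{S'}\cap\gamma'\ol N$ does the same, and $bx'a$ is a solution.

\medskip
\noindent\emph{Step 2: we may assume that $g$ is represented by a cyclically reduced word $W$ over $S\cap A$.}
Take a reduced word over $A$ for $g$. If it contains a $v$-syllable with $v\in B(S)\setminus S$, then $\gamma\in\ol{G_{V\Gamma\setminus\{v\}}}$, and Proposition \ref{key}(a) and Step 1 give a solution.

Otherwise every syllable whose label is outside $S$ centralises $G_S$. Moving these syllables to the right gives $g=g_0z$, where $g_0\in G_{S\cap A}$ and $z\in G$ centralises $\ol{G_S}$. The triples $(g,h,\gamma)$ and $(g_0,hz^{-1},\gamma)$ have the same solutions, so we may assume that $g\in G_{S\cap A}$. For $a\in G_{S\cap A}$, passing to $(a^{-1}ga,h,\gamma a)$ only multiplies the solutions on the right by $a$. A suitable choice of $a$ provides $W$.

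\medskip
\noindent\emph{Step 3: there is a solution if $W$ contains a $v$-syllable with $v\in B(S)$.}
By Proposition \ref{key}(b), we have $\gamma=\gamma_0\tau$ with $\gamma_0\in G\,\ol{G_{\sstar(v)}}\,G_A$ and $\tau\in\ol{\langle g\rangle}$. The element $\tau$ lies in $\ol{G_S}$ and commutes with $g$. Hence $\gamma_0$ lies in $\ol{G_S}$ and conjugates $g$ to $h$, and Step 1 gives a solution $x_0$ for $(g,h,\gamma_0)$. Choose $n$ with $g^n\in\tau\ol N$. Then $x_0g^n$ is a solution for $(g,h,\gamma)$.

\medskip
\noindent\emph{Step 4: the remaining case.}
Let $T\subseteq S\cap A$ be the set of labels occurring in $W$. Now $T\cap B(S)=\emptyset$, so each $v\in T$ is adjacent to every other vertex of $S$. Thus
\[
G_S=G_{S\setminus T}\times\prod_{v\in T}G_v,\qquad
g=\prod_{v\in T}g_v,\qquad
\gamma=\rho_{S\setminus T}(\gamma)\prod_{v\in T}\gamma_v,
\]
where $g_v=\rho_{\{v\}}(g)$ and $\gamma_v=\rho_{\{v\}}(\gamma)\in\ol{G_v}=\wh{G_v}$. For $v\in T$ we have $\gamma_vg_v\gamma_v^{-1}=\rho_{\{v\}}(h)\in G_v$. By the hypothesis on $G_v$ and Lemma \ref{approx}, applied to $N\cap G_v\in\NC(G_v)$, there is $x_v\in G_v\cap\gamma_v\ol N$ with $x_vg_vx_v^{-1}=\gamma_vg_v\gamma_v^{-1}$. By density there is also $x'\in G_{S\setminus T}\cap\rho_{S\setminus T}(\gamma)\ol N$. Then $x=x'\prod_{v\in T}x_v$ lies in $G_S\cap\gamma\ol N$, and
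\[
xgx^{-1}=\prod_{v\in T}x_vg_vx_v^{-1}=\prod_{v\in T}\gamma_vg_v\gamma_v^{-1}=\gamma g\gamma^{-1}=h.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{cs} and \ref{hcs}}

\begin{proof}[Proof of Theorem \ref{cs}]
Take $N=G$ in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hcs}]
Let $N\in\NC(G)$. For each vertex $v$ we have $N\cap G_v\in\NC(G_v)$, so the $(N\cap G_v)$-classes of $G_v$ are $\C$-closed by Lemma \ref{classes}. By Theorem \ref{main}, all $N$-classes of $G$ are $\C$-closed. As $N$ was arbitrary, Lemma \ref{classes} shows that $G$ is $\C$-HCS.
\end{proof}

\subsection{A corollary}
Right angled Artin groups are the graph products of infinite cyclic groups, and right angled Coxeter groups are the graph products of groups of order two. An abelian residually-$\C$ group is clearly $\C$-HCS. If $\C$ contains a non-trivial group, then it contains all cyclic $p$-groups for some prime $p$, so $\mathbb Z$ is residually-$\C$. Theorem \ref{hcs} therefore recovers the following results of \cite{raags,toinet,racgs,ferov}.

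\begin{cor}
Right angled Artin groups of any rank are $\C$-HCS whenever $\C$ contains a non-trivial group. Right angled Coxeter groups of any rank are $\C$-HCS whenever $\C$ contains a group of order two.
\end{cor}

\end{document}
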